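\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\claim}[1]{\par\medskip\noindent{\bf Claim #1.}}
\newcommand{\pfclaim}{\par\smallskip\noindent{\bf Proof of claim: }}
\newcommand{\qedclaim}{\hfill$\blacksquare$\par\medskip}

\title{Fluctuations of resolvents in uniformly smooth Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

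\begin{document}

\maketitle

\begin{abstract}
We prove that, in a uniformly smooth Banach space, the number of fluctuations of a bounded resolvent curve of an accretive operator has an explicit bound, depending only on the relative size of the fluctuations and on a modulus of smoothness. This yields a rate of metastability for Reich's theorem which needs no uniform convexity and is primitive recursive in the ordinary sense, whereas the known rates need uniform convexity and use recursion of higher type. The hypothesis on the space is optimal: a uniform rate of metastability exists if and only if the space is uniformly smooth. We also show that an exponential dependence on the modulus cannot be avoided.
\end{abstract}

\section{Introduction}

Let $C$ be a nonempty bounded closed convex subset of a real Banach space $X$, let $T:C\to C$ be nonexpansive and fix $x\in C$. The equation
\[ x_t=tTx_t+(1-t)x \]
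determines a curve $(x_t)_{t\in(0,1)}$ in $C$. Its strong convergence as $t\to1$ is due to Browder \cite{Bro67} and Halpern \cite{Hal67} in Hilbert spaces and to Reich \cite{Rei80} in uniformly smooth spaces, the limit being the value at $x$ of the sunny nonexpansive retraction onto the fixed point set. Reich's theorem applies, more generally, to the resolvents $J_\lambda x=(\Id+\lambda A)^{-1}x$ of an accretive operator $A$ as $\lambda\to\infty$.

There is in general no computable rate of convergence here (see \cite{Neu15} and the discussion in \cite{KohSip21}). One therefore looks for a {\it rate of metastability} of a sequence $(x_n)$ taken from the curve, that is, for a functional $\Theta$ with
\[ \forall\eps>0\ \forall g:\N\to\N\ \exists N\le\Theta(\eps,g)\ \forall m,n\in[N,N+g(N)]\ \ (\|x_m-x_n\|<\eps). \]
In Hilbert spaces, Kohlenbach \cite{Koh11} found a rate which essentially iterates $g$ a number of times quadratic in $1/\eps$. For Banach spaces the problem was solved by Kohlenbach and Sipo\c s \cite{KohSip21}, who treated uniformly continuous pseudocontractions in spaces that are uniformly smooth {\it and uniformly convex}. Their rate belongs to the fragment $T_1$ of G\"odel's calculus, which allows the recursive definition of sequences of functions, and they ask whether a rate exists in $T_0$, the class of ordinary primitive recursive functionals. Sipo\c s \cite{Sip24} extended the result to accretive operators and removed the modulus of continuity, keeping uniform convexity and the structure of the rate. To our knowledge this is the strongest result so far in Banach spaces. Uniform convexity is also assumed in Pinto's geodesic version of Reich's theorem \cite{Pin24}.

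In this paper we assume uniform smoothness only, and we bound the number of {\it fluctuations} of the whole curve. Such a bound is in general strictly more informative than a rate of metastability \cite{AviRut15,KohSaf14}. If $\tau$ is a modulus of smoothness and the curve stays within distance $b$ of $x$, we show that it makes at most
\[ \Phi_\tau(\eps)=K_\tau^{\lceil 32/(\eps\tau(\eps/48))\rceil} \]
successive jumps of size $\eps b$, where $K_\tau$ is an explicit constant (Theorem~\ref{main}). For any nondecreasing sequence of parameters, a rate of metastability is then
\[ \Theta(\eps,g)=\tilde g^{(\Phi_\tau(\eps/b))}(0),\qquad \tilde g(n):=n+g(n), \]
where the exponent denotes iteration. A similar formula covers the general sequences of \cite{KohSip21,Sip24} (Theorem~\ref{meta}). Thus the rate has the same shape as in Hilbert spaces, and the question about $T_0$ has a positive answer.

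The class of spaces cannot be enlarged: if the curves of nonexpansive maps on sets of diameter at most $1$ in $X$ admit any common rate of metastability, then $X$ is uniformly smooth (Theorem~\ref{char}). As for the size of the bound, among the spaces with modulus $\min(1,\eta/q)$ the largest number of fluctuations of relative size $1/4$ lies between $\lfloor2^q\rfloor$ and $2^{O(q^2)}$. We do not determine the optimal dependence on $\eps$ in a fixed space, where our lower bound is of order $1/(\eps\tau)$ and our upper bound is exponential in a quantity of this kind (Remark~\ref{gap}).

Our proof uses no tools from logic. Two of its steps come from the classical arguments of Reich \cite{Rei80} and Morales \cite{Mor90}. Pushing an almost-zero of $A$ slightly towards $x$ brings it closer to the {\it earlier} points of the curve, and applying a resolvent hardly increases the distances to the {\it later} points. In order to alternate these steps, one has to transfer information from later points to earlier ones. In \cite{KohSip21} this is what uniform convexity provides, through the near-uniqueness of approximate asymptotic centers. We observe that a persistent failure of the transfer produces a long triangular system of vectors and functionals, which smoothness alone forbids.

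Section~\ref{sec:prelim} collects the preliminaries. Section~\ref{sec:first} turns the above idea into a first bound. Section~\ref{sec:anchor} improves its dependence on $\eps$ by applying it, at a fixed precision, to curves with other anchors. The rate of metastability is derived in Section~\ref{sec:meta}, and the converse and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:apps} concerns sunny nonexpansive retractions and Halpern's iteration.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X\neq\{0\}$ is a real Banach space. We say that $\xi\in X^*$ {\bf norms} $u\in X$ if $\|\xi\|\le1$ and $\xi(u)=\|u\|$.

\subsection{Uniformly smooth spaces}

\begin{definition}
Let $\eta>0$ and $\sigma\in(0,1]$. We call $X$ {\bf $(\eta,\sigma)$-smooth} if
\[ \|u+h\|+\|u-h\|\le2\|u\|+\eta\|h\|\qquad\text{whenever }\|h\|\le\sigma\|u\|. \]
The space is {\bf uniformly smooth} with {\bf modulus} $\tau:(0,\infty)\to(0,1]$ if it is $(\eta,\tau(\eta))$-smooth for all $\eta>0$.
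\end{definition}

This is the notion of modulus used in \cite{KohSip21}, with the harmless normalization $\tau\le1$.

\begin{lemma}\label{taylor}
Let $X$ be $(\eta,\sigma)$-smooth, let $u,h\in X$ and let $\xi$ norm $u$. Then:
\begin{enumerate}[(i)]
\item if $\|h\|\le\sigma\|u\|$, then $\|u+h\|\le\xi(u+h)+\eta\|h\|$;
\item $0\le\|u+h\|^2-\|u\|^2-2\|u\|\xi(h)\le2\eta\|u\|\|h\|+5\|h\|^2/\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from the definition and $\|u-h\|\ge\|u\|-\xi(h)$. For (ii), put $\Delta:=\|u+h\|-\|u\|$. The middle expression equals $2\|u\|(\Delta-\xi(h))+\Delta^2$, where $\Delta\ge\xi(h)$ and $\Delta^2\le\|h\|^2$. If $\|h\|\le\sigma\|u\|$, then $\Delta-\xi(h)\le\eta\|h\|$ by (i). Otherwise we use $\Delta-\xi(h)\le2\|h\|$ and $\|u\|<\|h\|/\sigma$.
\end{proof}

The next lemma is a quantitative form of a well-known property of superreflexive spaces, going back to James \cite{Jam72}.

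\begin{lemma}\label{ladder}
Let $X$ be $(\eta,\sigma)$-smooth, $d:=\lfloor2/(\eta\sigma)\rfloor+1$ and $L:=2^d$. There are no $\theta\in\R$, $e_1,\dots,e_L$ in the unit ball of $X$ and $\zeta_1,\dots,\zeta_L$ in the unit ball of $X^*$ such that
\[ \zeta_j(e_k)\le\theta\ \text{ for }k\le j,\qquad \zeta_j(e_k)\ge\theta+2\eta\ \text{ for }k>j. \]
\end{lemma}

\begin{proof}
Suppose there are. For a dyadic block $D\subseteq\{1,\dots,L\}$, let $\zeta_D$ be the average of the $\zeta_j$ with $j\in D$. If $|D|\ge2$, let $D_1$, $D_2$ be its left and right halves, $k:=\min D_2$ and $r:=\max(\|\zeta_{D_1}\|,\|\zeta_{D_2}\|)\le1$. For any unit vector $v$,
\[ 2\zeta_D(v)+2\eta\sigma\le\zeta_{D_1}(v+\sigma e_k)+\zeta_{D_2}(v-\sigma e_k)\le r(2+\eta\sigma)\le2r+\eta\sigma. \]
Hence $r\ge\|\zeta_D\|+\eta\sigma/2$. After $d$ halvings we reach a $j$ with $\|\zeta_j\|\ge d\eta\sigma/2>1$, a contradiction.
\end{proof}

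\subsection{Accretive operators}

\begin{definition}
A set $A\subseteq X\times X$ is {\bf accretive} if for all $(q,a),(q',a')\in A$ there is a $\xi$ norming $q-q'$ with $\xi(a-a')\ge0$. It satisfies the {\bf range condition} on a nonempty convex set $C$ if for all $c\in C$ and $\lambda>0$ there is a point $J_\lambda c\in C$ with $(J_\lambda c,(c-J_\lambda c)/\lambda)\in A$.
\end{definition}

By Kato's lemma \cite{Kat67}, this notion of accretivity is equivalent to the one defined by norm inequalities. The range condition is the one in \cite{Sip24}, and for $C=X$ it says that $A$ is $m$-accretive. A map $T:C\to C$ is a {\bf pseudocontraction} if $A:=\Id-T$ is accretive, as is the case for nonexpansive maps. If moreover $C$ is closed and $T$ is continuous, then $A$ satisfies the range condition on $C$ and $x_t=J_{t/(1-t)}x$ (see \cite[Section 2]{Sip24}; for nonexpansive $T$ this is just the contraction principle).

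{\it Until the end of Section~\ref{sec:meta}, $A$ is accretive and satisfies the range condition on $C$.} Let $c\in C$, $\lambda>0$ and $(q,a)\in A$. Some $\xi$ norming $J_\lambda c-q$ satisfies $\xi(c-J_\lambda c-\lambda a)\ge0$, and therefore
\begin{equation}\label{basic}
\|J_\lambda c-q\|\le\|c-q-\lambda a\|\le\|c-q\|+\lambda\|a\|.
\end{equation}
In particular, $J_\lambda$ is uniquely determined and nonexpansive. We call $\lambda\mapsto J_\lambda x$ the curve with {\bf anchor} $x$. It stays within distance $b$ of $x$ if $C$ has diameter at most $b$, or if $A$ has a zero $p$ with $\|x-p\|\le b/2$. Dividing $x$, $C$ and both coordinates of $A$ by $b$ reduces any such bound to $b=1$.

\begin{lemma}\label{res}
Let $x\in C$ and $y_\lambda:=J_\lambda x$, and assume that $\|y_\lambda-x\|\le1$ for all $\lambda\in(0,\beta]$. Then, for $0<\lambda\le\mu\le\beta$:
\begin{enumerate}[(i)]
\item $\|y_\lambda-y_\mu\|\le1-\lambda/\mu$, and so the curve is continuous on $(0,\beta]$;
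\item $\|J_\nu c-y_\lambda\|\le\|c-y_\lambda\|+\nu/\lambda$ for all $c\in C$ and $\nu>0$;
\item for all $(q,a)\in A$ there is a $\xi$ norming $q-y_\lambda$ with $\xi(x-y_\lambda)\le\lambda\|a\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply the first inequality in \eqref{basic} to $c:=x$ and the pair $(y_\mu,(x-y_\mu)/\mu)$. For (ii) and (iii), apply \eqref{basic} and the definition of accretivity, respectively, to the pair $(y_\lambda,(x-y_\lambda)/\lambda)$.
\end{proof}

\subsection{Fluctuations}

\begin{definition}
Let $I$ be an interval, $y:I\to X$ and $\eps>0$. The {\bf number of $\eps$-fluctuations} $\Fl_\eps(y,I)$ is the supremum of all $n\in\N$ for which there are $\lambda_1<\mu_1\le\lambda_2<\dots\le\lambda_n<\mu_n$ in $I$ with $\|y_{\lambda_j}-y_{\mu_j}\|\ge\eps$ for all $j$.
\end{definition}

\begin{lemma}\label{fl}
Let $I=[\alpha,\beta]\subseteq(0,\infty)$ and let $y:I\to X$ be continuous.
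\begin{enumerate}[(i)]
\item If $I$ is cut into consecutive closed intervals $I_1,\dots,I_k$, then $\Fl_\eps(y,I)+1\le\sum_i(\Fl_\eps(y,I_i)+1)$.
\item If $\Fl_\eps(y,I)\le K$, then $I$ can be cut into at most $K+1$ closed intervals whose images under $y$ have diameter at most $\eps$.
\item If $y$ is as in Lemma~\ref{res}, then $\Fl_\eps(y,I)\le\eps^{-1}\ln(\beta/\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each cut point lies in at most one of the open intervals $(\lambda_j,\mu_j)$. (ii) Going from left to right, cut whenever the image of the current piece reaches diameter $\eps$. By compactness, each piece so completed contains a fluctuation. (iii) By Lemma~\ref{res}.(i), $\eps\le1-\lambda_j/\mu_j\le\ln(\mu_j/\lambda_j)$ for each $j$.
\end{proof}

An estimate like (iii) is used for ergodic averages in \cite[Section 4]{AviRut15}.

\section{A first bound}\label{sec:first}

\begin{proposition}\label{first}
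Let $\eps\in(0,1]$ and $\eta:=\eps^2/128$, and let $X$ be $(\eta,\sigma)$-smooth. Let $x\in C$ and $b,\beta>0$ be such that $y_\lambda:=J_\lambda x$ satisfies $\|y_\lambda-x\|\le b$ on $(0,\beta]$. Then
\[ \Fl_{\eps b}(y,(0,\beta])\le\tfrac14\cdot2^{1/(\eta^3\sigma^2)}. \]
\end{proposition}

\begin{proof}
We may assume that $b=1$. Let $L$ be as in Lemma~\ref{ladder} and put
\[ s:=\frac{\eta\sigma}{10},\qquad\kappa:=\frac{\eta s}{10},\qquad m:=\left\lceil\frac1{3\eta^2\sigma}\right\rceil,\qquad P:=1+\left\lceil\frac2\eps\ln\frac1\kappa\right\rceil. \]
Suppose that there are $PL^m$ fluctuations. Divide them into consecutive groups of $P$ and keep the first of each group. Denote the pairs kept by $(\lambda_j,\mu_j)$, for $1\le j\le L^m$, and put $\lambda_{L^m+1}:=\beta$. Each interval $[\mu_j,\lambda_{j+1}]$ contains $P-1$ fluctuations, so Lemma~\ref{fl}.(iii) gives
\begin{equation}\label{sep}
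\mu_j\le\kappa^2\lambda_{j+1}.
\end{equation}
For $z\in X$ put
\[ f_j(z):=\|z-y_{\lambda_j}\|^2+\|z-y_{\mu_j}\|^2, \]
and note that $f_j(z)\ge\eps^2/2$. For $\emptyset\ne S\subseteq\{1,\dots,L^m\}$ and $z\in C$, we say that $(S,z)$ {\it has level $r$} if there is an $a$ with $(z,a)\in A$ such that
\[ \mu_j\|a\|\le\kappa\quad\text{and}\quad f_j(z)\le r\qquad\text{for all }j\in S. \]
The following three claims show how to lower the level. In them, $(S,z)$ has level $r\le2$, as witnessed by $a$.

\claim{1} For each $j\in S$ there is a $\zeta_j\in X^*$ such that $\|\zeta_j\|\le4$, $\zeta_j(x-z)\le-127\eta$ and
\begin{equation}\label{lin}
0\le f_j(z+h)-f_j(z)-\zeta_j(h)\le7\eta\|h\|\qquad\text{whenever }\|h\|\le3s.
\end{equation}
\pfclaim Put $u:=z-y_{\lambda_j}$ and $u':=z-y_{\mu_j}$, so that $\|u\|+\|u'\|\le\sqrt{2f_j(z)}\le2$. Take $\xi$, $\xi'$ norming $u$, $u'$ as in Lemma~\ref{res}.(iii), and put $\zeta_j:=2\|u\|\xi+2\|u'\|\xi'$. Then $\|\zeta_j\|\le4$. We have that $\xi(x-z)=\xi(x-y_{\lambda_j})-\|u\|\le\kappa-\|u\|$, and similarly for $\xi'$, so
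\[ \zeta_j(x-z)\le4\kappa-2f_j(z)\le\eta-\eps^2=-127\eta. \]
By Lemma~\ref{taylor}.(ii), the middle term of \eqref{lin} lies between $0$ and $4\eta\|h\|+10\|h\|^2/\sigma$, and $10\|h\|/\sigma\le3\eta$.\qedclaim

Put $c:=z+s(x-z)\in C$ and, for $k\in S$, $w_k:=J_{\kappa\lambda_k}c$.

\claim{2} For all $k\in S$, $\|w_k-z\|\le3s$. If moreover $j\in S$ and $k\le j$, then $f_j(w_k)\le f_j(z)-112\eta s$.
\pfclaim As $f_k(z)\le2$, one of $y_{\lambda_k}$, $y_{\mu_k}$ is within distance $1$ of $z$. Hence $\|x-z\|\le2$ and $\|c-z\|\le2s$. By \eqref{basic}, $\|w_k-z\|\le2s+\kappa\lambda_k\|a\|\le3s$. By Claim 1,
\[ f_j(c)\le f_j(z)-127\eta s+14\eta s=f_j(z)-113\eta s\le2. \]
By Lemma~\ref{res}.(ii), $\|w_k-y_\lambda\|\le\|c-y_\lambda\|+\kappa$ for $\lambda\in\{\lambda_j,\mu_j\}$. It follows that
$f_j(w_k)\le f_j(c)+4\kappa+2\kappa^2\le f_j(c)+\eta s$.\qedclaim

The point $w_k$ thus improves on $z$ for the indices $j\ge k$, but it can serve as an almost-zero only for the indices $j<k$. The next claim is the transfer mentioned in the Introduction.

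\claim{3} If $|S|\ge Ln$ for an integer $n\ge1$, then some pair $(S',z')$ with $|S'|\ge n$ has level $r-60\eta s$.
\pfclaim For $k\in S$ put
\[ S_k:=\{j\in S\mid j<k\text{ and }f_j(w_k)\le f_j(z)-60\eta s\}. \]
Suppose that $|S_k|<n$ for all $k\in S$. Select the largest $k$ in $S$, discard $\{k\}\cup S_k$, and repeat with what is left. Each round discards at most $n$ indices, so at least $L$ indices are selected. If $j<k$ are both selected, then $j\notin S_k$, and \eqref{lin} gives
\[ \zeta_j(w_k-z)\ge f_j(w_k)-f_j(z)-21\eta s>-81\eta s. \]
For $k\le j$, on the other hand, \eqref{lin} and Claim 2 give $\zeta_j(w_k-z)\le-112\eta s$. Since $(112-81)/12>2$, the functionals $\zeta_j/4$ and the vectors $(w_k-z)/(3s)$, taken over $L$ selected indices, contradict Lemma~\ref{ladder}.

So there is a $k\in S$ with $|S_k|\ge n$, and we put $(S',z'):=(S_k,w_k)$. For $a':=(c-w_k)/(\kappa\lambda_k)$ we have that $(w_k,a')\in A$. Since $\|c-w_k\|\le5s\le1$, \eqref{sep} gives $\mu_j\|a'\|\le\kappa$ for all $j<k$.\qedclaim

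By Lemma~\ref{res}.(i) and \eqref{sep}, the pair $(\{1,\dots,L^m\},y_\beta)$ has level $2$, as witnessed by $(x-y_\beta)/\beta$. Applying Claim 3 $m$ times, we get a pair of level $2-60m\eta s=2-6m\eta^2\sigma\le0$. This is impossible, since the $f_j$ are positive. Hence there are fewer than $PL^m$ fluctuations.

Finally, put $v:=1/(\eta\sigma)\ge128$. Then $1/\eps\le v$ and $1/\kappa=100v/\eta\le v^3$, so $P\le2+6v\ln v\le2^v$ and
\[ \log_2(4PL^m)\le2+v+(2v+1)\left(\frac v{3\eta}+1\right)\le\frac{v^2}\eta=\frac1{\eta^3\sigma^2}.\qedhere \]
\end{proof}

\section{The bound using changes of anchor}\label{sec:anchor}

For a modulus of smoothness $\tau$ and $\eps>0$, put
\[ K_\tau:=2^{\lceil2^{45}/\tau(2^{-15})^2\rceil},\qquad\Phi_\tau(\eps):=K_\tau^{\lceil32/(\eps\tau(\eps/48))\rceil}. \]
We have not tried to optimize the numerical constants. The following is our main result.

\begin{theorem}\label{main}
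Let $X$ be uniformly smooth with modulus $\tau$, and let $A$ be an accretive operator satisfying the range condition on a convex set $C\subseteq X$. Let $x\in C$ and $b>0$ be such that $y_\lambda:=J_\lambda x$ satisfies $\|y_\lambda-x\|\le b$ for all $\lambda>0$. Then, for all $\eps>0$,
\[ \Fl_{\eps b}(y,(0,\infty))\le\Phi_\tau(\eps). \]
\end{theorem}

\begin{proof}
We may assume that $b=1$ and, by Lemma~\ref{res}.(i), that $\eps\le1$. Put
\[ \eta:=\frac\eps{48},\qquad\sigma:=\tau(\eta),\qquad\kappa:=\frac{\sigma\eps^2}{128},\qquad K:=\frac{K_\tau}4,\qquad M:=1+\frac1\eps\ln\frac1\kappa. \]
For $r\in(0,1]$, we say that an interval $I=[\alpha,\beta]\subseteq(0,\infty)$ is {\it $r$-centered} if there are $c\in C$ and $(q,a)\in A$ such that
\[ \|c-y_\lambda\|\le r\ \text{ for all }\lambda\in I,\qquad\|c-q\|\le\frac{\sigma r}8,\qquad\beta\|a\|\le\frac{\sigma r}8. \]
In the first two claims, we fix such $I$, $c$, $q$, $a$ with $r\ge\eps/2$, and we put
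\[ s:=\sigma r/8,\qquad c':=c+s(x-c)\in C,\qquad r':=r-sr/2. \]
Since $\|x-c\|\le2$, we have that $\|c'-q\|\le3s$.

\claim{1} For all $\lambda\in I$, $\|c'-y_\lambda\|\le r-3sr/4$.
\pfclaim Note that $s\le r/8$ and $3\eta\le r/8$. If $\|q-y_\lambda\|\le r/2$, then $\|c'-y_\lambda\|\le r/2+3s\le r-s$, which is enough. Otherwise $\|c'-q\|\le\sigma\|q-y_\lambda\|$. By Lemma~\ref{res}.(iii) there is a $\xi$ norming $q-y_\lambda$ with $\xi(x-y_\lambda)\le s$, and Lemma~\ref{taylor}.(i) gives
\begin{align*}
\|c'-y_\lambda\|&\le\xi(c'-y_\lambda)+3\eta s=(1-s)\xi(c-y_\lambda)+s\xi(x-y_\lambda)+3\eta s\\
&\le(1-s)r+s^2+3\eta s\le r-3sr/4,
\end{align*}
as required.\qedclaim

\claim{2} One can cut $I$ into at most $K+1$ intervals such that, for each piece $[\alpha_1,\beta_1]$, the interval $[\alpha_1/\kappa,\kappa\beta_1]$ is empty or $r'$-centered.
\pfclaim Consider the curve with anchor $c'$. For $\nu\le\beta$, \eqref{basic} gives $\|J_\nu c'-q\|\le4s$, so $\|J_\nu c'-c'\|\le7s$. We apply Proposition~\ref{first} to it, with $8s$ for $b$ and $1/16$ for $\eps$, using that $X$ is $(2^{-15},\tau(2^{-15}))$-smooth. This curve therefore has at most $K$ fluctuations of size $s/2$ on $(0,\beta]$. By Lemma~\ref{fl}.(ii), we can cut $I$ into at most $K+1$ pieces on which it has diameter at most $s/2$.

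For a piece $[\alpha_1,\beta_1]$, put $c'':=J_{\alpha_1}c'$, $q':=J_{\beta_1}c'$ and $a':=(c'-q')/\beta_1$. Then $(q',a')\in A$ and
\[ \|c''-q'\|\le\frac s2\le\frac{\sigma r'}8,\qquad\kappa\beta_1\|a'\|\le7\kappa s\le\frac s2\le\frac{\sigma r'}8. \]
For $\lambda\in[\alpha_1/\kappa,\kappa\beta_1]$, Lemma~\ref{res}.(ii) and Claim 1 give $\|c''-y_\lambda\|\le r-3sr/4+\kappa$. This is at most $r'$, because $\kappa\le\sigma r^2/32=sr/4$.\qedclaim

Write $F(I):=\Fl_\eps(y,I)+1$. By Lemma~\ref{fl}, $F$ is subadditive under cutting, and $F([\alpha,\beta])\le M$ whenever $\beta/\alpha\le1/\kappa$.

\claim{3} Let $l\in\N$. If $I$ is $r$-centered and $1/r+l\sigma/16>2/\eps$, then $F(I)\le(K+1)^l(1+4M)-4M$.
\pfclaim We use induction on $l$. If $r<\eps/2$, which is the case when $l=0$, then $F(I)=1$ and we are done. Otherwise we cut $I$ as in Claim 2 and put $B:=(K+1)^{l-1}(1+4M)$. Since $r'=r(1-\sigma r/16)$, we have that $1/r'\ge1/r+\sigma/16$. If $[\alpha_1/\kappa,\kappa\beta_1]$ is nonempty, the induction hypothesis applies to it, so $F([\alpha_1,\beta_1])\le(B-4M)+2M$. If it is empty, then $\beta_1/\alpha_1<\kappa^{-2}$, so $F([\alpha_1,\beta_1])\le2M\le B-2M$. Therefore $F(I)\le(K+1)(B-2M)\le(K+1)B-4M$.\qedclaim

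Every interval $I=[\alpha,\beta]$ is $1$-centered: put $\mu:=8\beta/\sigma$, $c:=q:=y_\mu$ and $a:=(x-y_\mu)/\mu$, and use Lemma~\ref{res}.(i). So Claim 3 applies with $l:=\lceil32/(\eps\sigma)\rceil\ge32$. As $1/\eps\le l/32$ and $1/\kappa\le l^2$, we have that $1+4M\le5+(l\ln l)/4\le2^l$. Hence
\[ F(I)\le(2K+2)^l\le K_\tau^l=\Phi_\tau(\eps). \]
Since $I$ was arbitrary, the proof is finished.
\end{proof}

\section{The rate of metastability}\label{sec:meta}

For $\gamma:\N\to\N$, put $\gamma^M(n):=\max_{i\le n}\gamma(i)$.

\begin{theorem}\label{meta}
Under the hypotheses of Theorem~\ref{main}, let $(\lambda_n)\subseteq(0,\infty)$, $\eps>0$ and $g:\N\to\N$. Assume one of the following, and define $h:\N\to\N$ accordingly:
\begin{enumerate}[(a)]
\item $(\lambda_n)$ is nondecreasing, and $h(n):=n+g(n)$;
\item $\alpha,\gamma:\N\to\N$ are such that, for all $n$, $\lambda_n\le\gamma(n)$ and $\lambda_m\ge n$ for all $m\ge\alpha(n)$, and
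\[ h(n):=\max\left(n,\ \alpha(\gamma^M(n+g(n)))\right). \]
\end{enumerate}
Then there is an $N\le h^{(\Phi_\tau(\eps/b))}(0)$ such that $\|J_{\lambda_m}x-J_{\lambda_n}x\|<\eps$ for all $m,n\in[N,N+g(N)]$.
\end{theorem}

\begin{proof}
The numbers $N_i:=h^{(i)}(0)$ are nondecreasing. In both cases, $\lambda_n\le\lambda_m$ whenever $n\le N_i+g(N_i)$ and $m\ge N_{i+1}$. If none of the $N_i$ with $i\le\Phi_\tau(\eps/b)$ had the required property, the curve would therefore have $\Phi_\tau(\eps/b)+1$ fluctuations of size $\eps$, contradicting Theorem~\ref{main}.
\end{proof}

In the setting of the main theorem of \cite{KohSip21}, this reads as follows.

\begin{corollary}\label{psc}
Let $X$ be uniformly smooth with modulus $\tau$, let $C\subseteq X$ be closed, convex and of diameter at most $b$, let $T:C\to C$ be a continuous pseudocontraction and $x\in C$. Let $(t_n)\subseteq(0,1)$, $\alpha:\N\to\N$ and $\gamma:\N\to\N\setminus\{0\}$ be such that, for all $n$, $t_n\le1-1/\gamma(n)$ and $t_m\ge1-1/(n+1)$ for all $m\ge\alpha(n)$. Then, with $h$ as in Theorem~\ref{meta}.(b),
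\[ \Theta(\eps,g):=h^{(\Phi_\tau(\eps/b))}(0) \]
is a rate of metastability for $(x_{t_n})$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{meta}.(b) to $A:=\Id-T$ and $\lambda_n:=t_n/(1-t_n)$.
\end{proof}

\begin{remark}[for logicians]\rm
Take $\eps=1/(k+1)$ and $b$ a positive integer, and represent $\tau$ by a number-theoretic function, as in \cite{KohSip21}. Then $\Phi_\tau(\eps/b)$ and $h$ are elementary in the data, and $\Theta$ results from them by one iteration on natural numbers. Hence $\Theta$ is definable in $T_0$ as a functional of $k$, $b$, $\tau$, $\alpha$, $\gamma$ and $g$.
\end{remark}

\section{The necessity of uniform smoothness}\label{sec:lower}

In this section $X$ is arbitrary. Let $N_X(\eps)$ be the supremum of the numbers of $\eps$-fluctuations of the curves $\lambda\mapsto J_\lambda x$, where $A=\Id-T$, $T$ is a nonexpansive self-map of a closed convex set $C\subseteq X$ of diameter at most $1$, and $x\in C$.

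We claim no novelty for the fact that such a curve may diverge for some non-smooth norm (cf.\ \cite{KopRei07}). The next proposition shows that {\it every} failure of smoothness at a given scale produces fluctuations, and at parameter values fixed in advance.

\begin{proposition}\label{constr}
Let $\eta\in(0,1]$ and let $(a_k)_{k\ge1}$ be a strictly increasing sequence in $[1,2]$. There are positive integers $\lambda_1<\lambda_2<\dots$, depending only on these data, with the following property. Let $n\ge1$ and $\sigma\in(0,1/4]$ be such that $X$ is not $(\eta,\sigma)$-smooth and $a_{k+1}-a_k\ge4\eta\sigma$ for all $k\le n$. Then there are a closed convex set $C\subseteq X$ of diameter at most $1$ containing $0$ and a nonexpansive $T:C\to C$ such that
\[ \|J_{\lambda_k}0-J_{\lambda_{k+1}}0\|\ge\eta/48\qquad\text{for }1\le k<n. \]
\end{proposition}

\begin{proof}
Put $d_k:=(a_{k+1}-a_k)/2$. Choose the $\lambda_k$ recursively, growing so fast that the numbers $\omega_k:=a_k/(\lambda_kd_k)$ satisfy $\omega_1\le1/2$ and $\omega_k\le2^{-k}\eta/(96\lambda_{k-1})$ for $k\ge2$. Then
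\begin{equation}\label{weights}
\sum_k\omega_k\le1\qquad\text{and}\qquad\lambda_k\sum_{l>k}\omega_l\le\frac\eta{96}\quad\text{for all }k.
\end{equation}
Now let $n$ and $\sigma$ be as in the statement.

\claim{1} There are a two-dimensional subspace $Y\subseteq X$, vectors $v_0,v_1\in Y$ and $\vp_0,\vp_1\in Y^*$ such that:
\begin{itemize}
\item $\vp_i(v_i)=1$, and the map $z\mapsto z-\vp_i(z)v_i$ has norm at most $1$ on $Y$;
\item $\vp_i(v_j)\ge1-\eta\sigma$ for all $i,j$;
\item $\|v_0\|=1$, $\|v_0-v_1\|\le1$, and $\|av_0-a'v_1\|\ge\eta/4$ for all $a,a'\ge1$.
\end{itemize}
\pfclaim Take $u$, $h$ with $\|u\|=1$, $\|h\|\le\sigma$ and $\|u+h\|+\|u-h\|>2+\eta\|h\|$, and let $\xi$ norm $u$. Replacing $h$ by $-h$ if necessary, we have that $\|u+h\|>1+\xi(h)+\eta\|h\|/2$. In particular $h\ne\xi(h)u$, so we may write $u+h=(1+\xi(h))(u+re)$, where $\|e\|=1$, $\xi(e)=0$ and
\[ 0<r\le\frac{2\|h\|}{1+\xi(h)}\le3\sigma. \]
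It follows that $\|u+re\|>1+\eta r/4$, while $\|u+\rho e\|\ge1$ for all $\rho\in\R$. The convex function $\rho\mapsto\|u+\rho e\|-\eta\rho/4$ therefore attains its minimum $p$ over $\R$ at some $\rho_1\in[0,r]$, and $3/4\le p\le1$.

Let $Y$ be the span of $u$ and $e$. For $z=su+\rho e$, put $\xi_1(z):=ps+\eta\rho/4$. If $s>0$, then $\xi_1(z)\le\|z\|$ by the definition of $p$. If $s\le0$, the same holds because $|\rho|=\|z-\xi(z)u\|\le2\|z\|$. Hence $\xi_1\in Y^*$ norms $w:=u+\rho_1e$. Put $\delta:=\eta/(4p)\in[\eta/4,\eta/3]$ and
\[ v_0:=e,\qquad v_1:=e-\delta u,\qquad\vp_0(z):=\rho,\qquad\vp_1(z):=\frac{\rho-\rho_1s}{1+\rho_1\delta}. \]
Then $\vp_i(v_i)=1$ and $z-\vp_0(z)v_0=\xi(z)u$. Also $z-\vp_1(z)v_1=\xi_1(z)w/\|w\|$, since both sides fix $w$ and annihilate $v_1$. This gives the first item. The second follows from $\vp_0(v_1)=1$, $\vp_1(v_0)=1/(1+\rho_1\delta)$ and $\rho_1\delta\le\eta\sigma$. The third follows from $\|v_0-v_1\|=\delta$ and $\xi(av_0-a'v_1)=a'\delta$.\qedclaim

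From now on, the indices of $v$ and $\vp$ are read modulo $2$. For $1\le k\le n$, put $z_k:=a_kv_k$ and define $R_k:Y\to Y$ by
\[ R_kz:=z+\max(0,\ a_k+d_k-\vp_k(z))\,v_k. \]
This map is continuous, and it is affine on each of two complementary half-planes with linear part of norm at most $1$. Hence it is nonexpansive. It fixes $av_i$ for all $a\ge a_{k+1}$ and $i\in\{0,1\}$, because
\[ \vp_k(av_i)\ge a_{k+1}(1-\eta\sigma)\ge a_{k+1}-2\eta\sigma\ge a_k+d_k. \]
In particular it fixes $3v_0$, so it maps the closed ball $C$ of $Y$ with center $3v_0$ and radius $3$ into itself. This ball contains $0$, and it contains the $z_k$, as $\|z_k-3v_0\|\le a_k\|v_k-v_0\|+3-a_k\le3$. By \eqref{weights},
\[ T:=\Big(1-\sum_{l=1}^n\omega_l\Big)\Id+\sum_{l=1}^n\omega_lR_l \]
is a nonexpansive self-map of $C$.

\claim{2} For all $k\le n$, $\|J_{\lambda_k}0-z_k\|\le\eta/16$.
\pfclaim We have that $z_k-Tz_k=\sum_{l=1}^n\omega_l(z_k-R_lz_k)$. The terms with $l<k$ vanish, the term with $l=k$ is $-\omega_kd_kv_k=-z_k/\lambda_k$, and a term with $l>k$ has norm at most $6\omega_l$. By \eqref{basic} and \eqref{weights},
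$\|J_{\lambda_k}0-z_k\|\le\|z_k+\lambda_k(z_k-Tz_k)\|\le6\eta/96$.\qedclaim

Since $\|z_k-z_{k+1}\|\ge\eta/4$, we get that $\|J_{\lambda_k}0-J_{\lambda_{k+1}}0\|\ge\eta/8$ for $k<n$. It remains to rescale $C$ and $T$ by the factor $1/6$.
\end{proof}

\begin{theorem}\label{char}
For a Banach space $X$, the following are equivalent:
\begin{enumerate}[(a)]
\item $X$ is uniformly smooth;
\item $N_X(\eps)<\infty$ for all $\eps>0$;
\item the sequences $(x_{1-1/(n+2)})_{n\in\N}$, for all nonexpansive self-maps of closed convex subsets of $X$ of diameter at most $1$ and all anchors, have a common rate of metastability, computable or not.
\end{enumerate}
\end{theorem}

\begin{proof}
The sequences in (c) are the sequences $(J_{n+1}x)$. So (a) implies (b) by Theorem~\ref{main}, and (b) implies (c) by the proof of Theorem~\ref{meta}.

Suppose that (c) holds with a rate $\Theta$ and that (a) fails. There is then an $\eta\in(0,1]$ such that $X$ is not $(\eta,\sigma)$-smooth for any $\sigma$. Let $(\lambda_k)$ be given by Proposition~\ref{constr} for $a_k:=2-2^{1-k}$. For $N\in\N$, put $g(N):=\lambda_{N+2}$. Since $\lambda_{N+1}\ge N+1$, the interval $[N,N+g(N)]$ contains $\lambda_{N+1}-1$ and $\lambda_{N+2}-1$. Apply the proposition with $n:=\Theta(\eta/48,g)+2$ and $\sigma:=2^{-n-2}$. The resulting map satisfies $\|J_{\lambda_{N+1}}0-J_{\lambda_{N+2}}0\|\ge\eta/48$ for every $N\le\Theta(\eta/48,g)$, a contradiction.
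\end{proof}

We turn to the size of $N_X$. The second example below is linear, in the spirit of the lower bounds for ergodic averages in \cite{AviRut15}.

\begin{proposition}\label{lower}
\mbox{}
\begin{enumerate}[(i)]
\item If $\eps\le1/48$, $\sigma\le1/4$ and $X$ is not $(48\eps,\sigma)$-smooth, then $N_X(\eps)\ge1/(192\eps\sigma)-2$.
\item For $2\le q<\infty$ and $\eps\le1/2$, $N_{\ell^q}(\eps)\ge\lfloor(2\eps)^{-q}\rfloor$.
\item For $2\le q<\infty$, the supremum of $N_X(1/4)$ over all spaces $X$ with modulus $\tau(\eta)=\min(1,\eta/q)$ lies between $\lfloor2^q\rfloor$ and $2^{2^{55}q^2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $\eta:=48\eps$ and let $n$ be the largest integer with $4\eta\sigma n<1$. We may assume that $n\ge1$. Apply Proposition~\ref{constr} to any strictly increasing sequence in $[1,2]$ with $a_k=1+4\eta\sigma(k-1)$ for $k\le n+1$. This gives $n-1\ge1/(4\eta\sigma)-2$ fluctuations.

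(ii) Put $n:=\lfloor(2\eps)^{-q}\rfloor$, so that $C:=[0,2\eps]^n\subseteq\ell^q$ has diameter at most $1$. Let $(Tz)_k:=(1-9^{-k})z_k$ and $x:=(2\eps,\dots,2\eps)$. The $k$-th coordinate of $J_\lambda x$ is $2\eps/(1+9^{-k}\lambda)$, and it drops by $\eps$ between $\lambda=9^k/3$ and $\lambda=9^{k+1}/3$.

(iii) The upper bound is Proposition~\ref{first} with $\eta=2^{-11}$ and $\sigma=\eta/q$. For the lower bound, recall that in $\ell^q$ one has $\|u+h\|^2+\|u-h\|^2\le2\|u\|^2+2(q-1)\|h\|^2$ \cite{BCL94}. For $\|u\|=1$ this gives $\|u+h\|+\|u-h\|\le2+q\|h\|^2$. So $\ell^q$ has the stated modulus, and (ii) applies.
\end{proof}

\begin{remark}\label{gap}\rm
Let $1<p<\infty$ and $p':=p/(p-1)$. For $p\le2$, Clarkson's inequality shows that $\ell^p$ has the modulus $\min(1,(\eta/2)^{1/(p-1)})$. On the other hand, for small $\eps$ and $\sigma:=(72\eps)^{1/(p-1)}$, the vectors $u=(1,0,0,\dots)$ and $h=(0,\sigma,0,\dots)$ show that it is not $(48\eps,\sigma)$-smooth. Theorem~\ref{main} and Proposition~\ref{lower} thus give, for all $p$ and all small $\eps$,
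\[ c_p\,\eps^{-\max(p,p')}\le N_{\ell^p}(\eps)\le\exp\big(C_p\,\eps^{-\max(2,p')}\big), \]
with constants $c_p,C_p>0$. In particular, the quadratic behaviour known from Hilbert spaces fails for every $p\ne2$. We have not been able to decide whether $N_{\ell^p}(\eps)$ is polynomial in $1/\eps$, nor whether $q^2$ can be replaced by $q$ in Proposition~\ref{lower}.(iii).
\end{remark}

\section{Applications}\label{sec:apps}

Theorem~\ref{main} gives a proof of Reich's theorem that uses neither weak compactness nor the fixed point property of the space. Let $X$ be uniformly smooth, with normalized duality map $j$, and let $A$ be accretive and satisfy the range condition on a bounded closed convex set $C$. The theorem shows that $Qx:=\lim_{\lambda\to\infty}J_\lambda x$ exists for each $x\in C$. The rest is as in \cite[Section 6]{KohSip21}. By Lemma~\ref{res}.(ii), $J_1Qx=Qx$, so $Qx$ is a zero of $A$. If $p\in C$ is any zero, then $Qp=p$, and Lemma~\ref{res}.(iii) and the continuity of $j$ give $\langle x-Qx,j(p-Qx)\rangle\le0$. This inequality characterizes the sunny nonexpansive retraction onto the set of zeros in $C$ \cite[Lemma 1.13.1]{GoeRei84}.

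Our rate can also be inserted into the known analyses of explicit iterations. Let $T$ be a nonexpansive self-map of a closed convex subset $C$ of a uniformly smooth space, with a fixed point $p$. Let $x_0,u\in C$ lie within distance $b/2$ of $p$, and consider the Halpern iteration
\[ x_{n+1}:=s_nu+(1-s_n)Tx_n, \]
where $(s_n)\subseteq(0,1)$, $s_n\to0$, $\sum_ns_n=\infty$ and $|s_n-s_{n-1}|/s_n\to0$. K\"ornlein \cite{Kor15} gives an explicit primitive recursive functional which turns any rate of metastability for $(J_{m-1}u)_m$ into one for $(x_n)$. Its other arguments are $b$, a modulus of uniform continuity of $j$ on bounded sets (computed from $\tau$ in \cite[Proposition 2.5]{KohLeu12}), rates for the three conditions on $(s_n)$, and positive lower bounds for the products $\prod_{i\le n}(1-s_i)$. By the proof of Theorem~\ref{meta}.(a), started at the index $2$, the required input may be taken to be
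\[ (\eps,g)\mapsto\tilde g^{(\Phi_\tau(\eps/b))}(2). \]
We obtain the following.

\begin{corollary}
In every uniformly smooth Banach space, the Halpern iteration above has a rate of metastability that is definable in $T_0$ and depends only on $b$, on $\tau$ and on the stated data for $(s_n)$.
\end{corollary}

The same substitution can be made in \cite[Theorem 3.2]{KohLeu12}, which treats Wittmann's conditions on $(s_n)$. It removes uniform convexity from the corresponding application in \cite[Section 7]{KohSip21}.

\begin{thebibliography}{99}

\bibitem{AviRut15} J. Avigad, J. Rute, Oscillation and the mean ergodic theorem for uniformly convex Banach spaces. {\it Ergodic Theory Dynam. Systems} 35, 1009--1027, 2015.

\bibitem{BCL94} K. Ball, E. A. Carlen, E. H. Lieb, Sharp uniform convexity and smoothness inequalities for trace norms. {\it Invent. Math.} 115, 463--482, 1994.

\bibitem{Bro67} F. E. Browder, Convergence of approximants to fixed points of nonexpansive nonlinear mappings in Banach spaces. {\it Arch. Rational Mech. Anal.} 24, 82--90, 1967.

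\bibitem{GoeRei84} K. Goebel, S. Reich, {\it Uniform convexity, hyperbolic geometry, and nonexpansive mappings}. Marcel Dekker, 1984.

\bibitem{Hal67} B. Halpern, Fixed points of nonexpanding maps. {\it Bull. Amer. Math. Soc.} 73, 957--961, 1967.

\bibitem{Jam72} R. C. James, Some self-dual properties of normed linear spaces. In: {\it Symposium on Infinite-Dimensional Topology}, Ann. of Math. Studies 69, 159--175, 1972.

\bibitem{Kat67} T. Kato, Nonlinear semigroups and evolution equations. {\it J. Math. Soc. Japan} 19, 508--520, 1967.

\bibitem{Koh11} U. Kohlenbach, On quantitative versions of theorems due to F. E. Browder and R. Wittmann. {\it Adv. Math.} 226, 2764--2795, 2011.

\bibitem{KohLeu12} U. Kohlenbach, L. Leu\c stean, On the computational content of convergence proofs via Banach limits. {\it Philos. Trans. Roy. Soc. A} 370, 3449--3463, 2012.

\bibitem{KohSaf14} U. Kohlenbach, P. Safarik, Fluctuations, effective learnability and metastability in analysis. {\it Ann. Pure Appl. Logic} 165, 266--304, 2014.

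\bibitem{KohSip21} U. Kohlenbach, A. Sipo\c s, The finitary content of sunny nonexpansive retractions. {\it Commun. Contemp. Math.} 23, no. 1, 2021. arXiv:1812.04940.

\bibitem{KopRei07} E. Kopeck\'a, S. Reich, Nonexpansive retracts in Banach spaces. {\it Banach Center Publ.} 77, 161--174, 2007.

\bibitem{Kor15} D. K\"ornlein, Quantitative results for Halpern iterations of nonexpansive mappings. {\it J. Math. Anal. Appl.} 428, 1161--1172, 2015. arXiv:1310.6874.

\bibitem{Mor90} C. H. Morales, Strong convergence theorems for pseudo-contractive mappings in Banach space. {\it Houston J. Math.} 16, 549--558, 1990.

\bibitem{Neu15} E. Neumann, Computational problems in metric fixed point theory and their Weihrauch degrees. {\it Log. Methods Comput. Sci.} 11, no. 4, 2015.

\bibitem{Pin24} P. Pinto, Nonexpansive maps in nonlinear smooth spaces. {\it Trans. Amer. Math. Soc.} 377, 2024.

\bibitem{Rei80} S. Reich, Strong convergence theorems for resolvents of accretive operators in Banach spaces. {\it J. Math. Anal. Appl.} 75, 287--292, 1980.

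\bibitem{Sip24} A. Sipo\c s, On quantitative metastability for accretive operators. {\it Z. Anal. Anwend.} 43, 417--433, 2024. arXiv:2210.11131.

\end{thebibliography}

\end{document}
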